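# A covariance proof of the Morvai–Yakowitz–Algoet forecasting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** To forecast a stationary process, find the most recent occurrences of the current context and average the outcomes that followed them. Morvai, Yakowitz and Algoet proved that this average converges in mean to the conditional expectation given the infinite past. We derive their theorem from a one-line covariance bound. The proof uses no martingales, no stopped σ-fields, no ergodic theorem and no topology, and it treats all bounded measurable test functions at once.

## 1. The theorem

Let $(\mathcal X,\mathcal B)$ be a measurable space, and let $\mathcal B_1\subseteq\mathcal B_2\subseteq\cdots$ be finite fields that together generate $\mathcal B$. Write $[x]^k$ for the atom of $\mathcal B_k$ containing $x$.

Let $(X_t)_{t\in\mathbb Z}$ be the coordinate process on $\mathcal X^{\mathbb Z}$, and let $T$ be the left shift, so that $X_s\circ T^t=X_{s+t}$. Let $P$ be any $T$-invariant probability measure, not necessarily ergodic. The *past* is the σ-field
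$$\mathcal F=\sigma(X_{-1},X_{-2},\dots).$$

Fix nondecreasing unbounded sequences of positive integers $(\ell_k)$ and $(J_k)$. The $k$-th *context* is
$$C_k=\big([X_{-\ell_k}]^k,\dots,[X_{-1}]^k\big).$$
Let $\tau^k_1<\tau^k_2<\cdots$ be the positive integers $t$ for which $C_k\circ T^{-t}=C_k$. Almost surely there are infinitely many. This is Poincaré recurrence, and it also follows from the direct count (5) below.

For a function $h$ on $\mathcal X$, define the estimate and its target by
$$\hat m_k=\frac1{J_k}\sum_{j=1}^{J_k}h\big(X_{-\tau^k_j}\big),\qquad m=E[h(X_0)\mid\mathcal F].$$
In the notation of [1], $\hat m_k=\int h(x)\,\hat P_k(dx\mid X^{-\lambda_k})$.

**Theorem.** *For every stationary $P$ and every bounded measurable $h$, we have $E|\hat m_k-m|\to0$.*

This contains both parts of the main theorem of Morvai, Yakowitz and Algoet [1]:

- Their Theorem 1A is the case where $\mathcal X$ is Polish and $h=1_B$ with $B\in\bigcup_k\mathcal B_k$.
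- Their Theorem 1B is the case of bounded continuous $h$, with suitably chosen fields on $\mathbb R$ or on a σ-compact Polish space.

As in [1], no relation is required between the growth rates of $\mathcal B_k$, $\ell_k$ and $J_k$.

### Previous proofs

The simplest previous proof of this theorem that I know is the original one, in the Appendix and Section II of [1]. It transfers the estimator to forward recurrence times and splits the error into martingale differences and a bias term. It then passes from indicators to continuous functions by a compactness argument.

Several related estimators have been analysed. Ornstein [2], Algoet [3], and Morvai, Yakowitz and Györfi [4] obtain almost sure convergence for schemes that need far more data. The proof in [4] is short, but it relies on lengthening the context after every sample. Morvai and Weiss prove convergence in probability for a binary scheme along stopping times [5, remark after Theorem 1], and for a finite-alphabet scheme that uses all occurrences of the context in the record [6, Theorem (C)]. The proofs in [4, 5, 6] also rest on a martingale-difference decomposition.

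### What is new

The contribution is the covariance bound (2) below, which replaces that decomposition. Step 1 of the proof is classical: it is the invariance of Kakutani's induced transformation [7], and versions of the same computation appear in [1] and [6, Lemma 1]. We prove it in full.

Beyond the basic properties of conditional expectation, the proof needs one textbook fact [8, §13, Theorem D]:

> If a field $\mathcal A$ generates $\mathcal F$, then for every $F\in\mathcal F$ and $\varepsilon>0$ there is $A\in\mathcal A$ with $P(F\triangle A)<\varepsilon$.

It follows that the $\mathcal A$-simple functions are dense in $L^1(\mathcal F)$.

## 2. The proof

After an affine change of $h$, assume $0\le h\le1$. In Steps 1 and 2 we fix $k$ and omit it from the notation.

Let $S\omega=T^{-\tau_1(\omega)}\omega$. This map moves the time origin to the previous occurrence of the current context. Thus $C\circ S=C$, and hence $S^j\omega=T^{-\tau_j(\omega)}\omega$.

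**Step 1: $S$ preserves $P$.** The set $D_t=T^{-t}\{\tau_1=t\}$ is the event that the *next* occurrence of the current context is at time $t$. These events are disjoint, so for every event $A$,
$$P(S^{-1}A)=\sum_{t\ge1}P\big(\{\tau_1=t\}\cap T^tA\big)=\sum_{t\ge1}P(D_t\cap A)\le P(A).\tag{1}$$
The same inequality for the complement of $A$ forces equality.

**Step 2: the covariance bound.** Let $g$ be any $[0,1]$-valued function of $C$. Put $Z_0=h(X_0)-g$ and $Z_j=Z_0\circ S^j$. For $j\ge1$ we have $Z_j=h(X_{-\tau_j})-g$, which is $\mathcal F$-measurable and has absolute value at most $1$.

For $i<j$, apply Step 1 and then condition on $\mathcal F$:
$$E[Z_iZ_j]=E[Z_0Z_{j-i}]=E[(m-g)Z_{j-i}]\le E|m-g|.\tag{2}$$
Since $\hat m-g=(Z_1+\dots+Z_J)/J$, expanding the square gives
$$E\big[(\hat m-g)^2\big]\le\frac1J+E|m-g|.\tag{3}$$

**Step 3: the limit.** The fields $\sigma(C_k)$ increase and generate $\mathcal F$. So, given $\varepsilon>0$, there is a function $g$ of some $C_{k_0}$ with $E|m-g|<\varepsilon$. Since $0\le m\le1$, we may clip $g$ to $[0,1]$. For every $k\ge k_0$, this $g$ is also a function of $C_k$. Hence (3) and the Cauchy–Schwarz inequality give
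$$E|\hat m_k-m|\le E|\hat m_k-g|+E|g-m|\le\sqrt{1/J_k+\varepsilon}+\varepsilon.\tag{4}$$
Let $k\to\infty$ and then $\varepsilon\to0$. ∎

## 3. Why the proof is simpler

The difficulty in the theorem is that past samples are selected by a context observed *after* them. The sampling times are therefore not stopping times for the natural filtration. To create a martingale, [1] replaces the whole estimator by a forward-looking copy with the same error distribution.

A second moment, however, involves only two samples at a time. The first equality in (2) moves the more recent sample to time $0$. The other sample, together with the rule that selected it, then lies in the ordinary past. One conditioning on $\mathcal F$ finishes the estimate.

| Task | Proof in [1] | Proof above |
|---|---|---|
| Use stationarity | Two shift identities, one summed over all $J$-tuples of recurrence times | One identity, for a single return |
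| Handle the selection of samples | An auxiliary forward estimator and a filtration of stopped, quantized σ-fields for each $k$ | Conditioning on $\mathcal F$ |
| Bound the error | Separate estimates for martingale differences and bias terms | Inequality (2) |
| Pass to the limit | Martingale convergence along two filtrations | Density of simple functions |
| Treat continuous $h$ | A separate proof by tightness and uniform approximation | No further argument |

## 4. Complements

The proof of the theorem is complete. This section gives some extensions and recovers the fixed-record-length results of [1].

### An explicit bound

Take $g_k=E[h(X_0)\mid C_k]$ in (3), and put $\delta_k=E|m-g_k|$. For $0\le h\le1$ and every $k$,
$$E|\hat m_k-m|\le\sqrt{1/J_k+\delta_k}+\delta_k.$$

### Side information

Let $(X_t,Y_t)$ be a stationary pair process, as in [1, Section V.C]. Let $C_k$ be the quantized version of $(X_{-\ell_k},Y_{-\ell_k},\dots,X_{-1},Y_{-1},Y_0)$, and put
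$$\mathcal F=\sigma(X_t,\ t<0;\ Y_t,\ t\le0).$$
The variables $Z_j$ with $j\ge1$ are still $\mathcal F$-measurable, and the fields $\sigma(C_k)$ still increase and generate $\mathcal F$. So Section 2 applies word for word.

### Unbounded functions

**Corollary 1.** *If $h(X_0)\in L^p$ with $1\le p<\infty$, then $\hat m_k\to m$ in $L^p$.*

*Proof.* Let $h_M$ be $h$ clipped to $[-M,M]$. By Step 1, each $X_{-\tau^k_j}$ has the law of $X_0$. The triangle and Jensen inequalities therefore give
$$\|\hat m_k(h)-m(h)\|_p\le\|\hat m_k(h_M)-m(h_M)\|_p+2\,\|(h-h_M)(X_0)\|_p.$$
For fixed $M$, the difference in the first term on the right is bounded by $2M$ and tends to $0$ in $L^1$, hence in $L^p$. The second term tends to $0$ as $M\to\infty$. ∎

Other schemes for unbounded processes were already known [9, 10, 11]. The corollary shows that the estimator of [1] needs no modification.

### Records of fixed length

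Fix $k$ and omit it, allowing $\tau_J=\infty$. For every value $w$ of the context and every integer $r\ge1$,
$$P(C=w,\ \tau_J\ge r)\le J/r.\tag{5}$$
To see this, consider the times $t\in\{1,\dots,r\}$ with $C\circ T^t=w$. All but the first $J$ of them have $J$ earlier occurrences of $w$ at distance less than $r$. Hence
$$\sum_{t=1}^r1\{C=w,\ \tau_J\ge r\}\circ T^t\le J,$$
and taking expectations gives (5). Essentially this bound appears, for ergodic processes, in the Appendix of [6]. The count does not use Section 2, and letting $r\to\infty$ proves that all recurrence times are almost surely finite.

Now suppose that only $X_{-n},\dots,X_{-1}$ are observed, and choose $k=k(n)\to\infty$. The search for $J_k$ samples fails on the event
$$F_n=\{\ell_k+\tau^k_{J_k}>n\}.$$
Fix a default probability measure $Q$. Let $\tilde m_n=\hat m_k$ off $F_n$, and let $\tilde m_n=q:=\int h\,dQ$ on $F_n$.

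**Corollary 2** (Theorems 4 and 3 of [1]). *For every stationary $P$ and bounded measurable $h$, we have $E|\tilde m_n-m|\to0$ in each of the following cases, where $k=k(n)$.*

*(a) The field $\mathcal B_k$ has $N_k$ atoms, and $n\ge\ell_k+J_kN_k^{\ell_k}/\varepsilon_k$ for all large $n$, where $0<\varepsilon_k\to0$.*

*(b) The alphabet is finite with $a\ge2$ letters, $\mathcal B_k$ consists of all subsets, $\ell_k=k$, $Q$ is uniform, and $J_ka^k=O(n)$.*

*Proof.* By the Theorem, it suffices to show that $E[1_{F_n}|q-m|]\to0$.

(a) Sum (5) over $w$, with $r=n-\ell_k+1$. This gives $P(F_n)\le\varepsilon_k\to0$.

(b) By linearity, take $h=1_{\{x\}}$, so that $q=1/a$. Write $p(w)$ for the probability of the word $w$. Since $k=O(\log n)$, inequality (5) gives a constant $K$ such that, for large $n$,
$$P(F_n\cap\{C_k=w\})\le\min\{p(w),\,Ka^{-k}\}.$$

Let $U_1,U_2,\dots$ be independent uniform letters, and set $L_k=a^kp(U_1\cdots U_k)$. Since $\sum_yp(wy)=p(w)$, this is a nonnegative martingale. It therefore converges almost surely to a finite limit, so $L_{k+1}-L_k\to0$ almost surely.

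On $\{C_k=w\}$ with $p(w)>0$, the variable $g_k=P(X_0=x\mid C_k)$ equals $p(wx)/p(w)$. Hence
$$
\begin{aligned}
E\big[1_{F_n}|g_k-1/a|\big]
&\le\sum_{w\in\mathcal X^k}\min\big\{|p(wx)-p(w)/a|,\ Ka^{-k}\big\}\\
&\le E\min\{|L_{k+1}-L_k|,\ aK\}.
\end{aligned}
$$
The second inequality holds because the sum is exactly the contribution of $\{U_{k+1}=x\}$ to the last expectation. That expectation tends to $0$ by bounded convergence. Finally, $E|g_k-m|\to0$ by Lévy's upward theorem. ∎

This argument replaces the use in [1] of Kac's theorem, the Shannon–McMillan–Breiman theorem and the ergodic decomposition. The question of almost sure convergence of $\hat m_k$, raised in [1], is not addressed here.
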